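\documentclass{article}
\usepackage{amsmath,amssymb}

\def\C{{\bf C}}
\def\N{{\bf N}}
\def\Ka{{\cal K}}
\def\Ja{{\cal J}}
\def\Ua{{\cal U}}
\def\Ba{{\cal B}}
\def\id{{\bf id}}
\def\At{\widetilde A}
\newcommand\End{\mathop{\bf End}\nolimits}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\qed{\hfill$\square$\medskip}
\newcommand\proof{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\title{On the Maximality of the Ideal of Compact Operators over C*-algebras
and a Locally Convex Topology for Compact Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Irmatov and Mishchenko introduced an ideal of compact operators on $l_2(A)$
which need not have adjoints, and proved that invertibility modulo this
ideal yields a Noether decomposition. We prove that no larger ideal has
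this property. This holds over every $C^*$-algebra and for every module
with a standard frame, in particular for all countably generated modules.
It follows from an exact formula for the essential norm, which also gives
the exact radius of stability of a Fredholm operator. Maximality holds for
all Hilbert $A$-modules if and only if $A$ is an algebra of compact
operators.

For $A=C(X)$ we show that the IM-topology can be replaced by an explicit
locally convex topology, but not by any metrizable one.
\end{abstract}

\section{Introduction}

In the paper \cite{IM} A.~Irmatov and A.~Mishchenko freed the Fredholm
theory of \cite{MF} from the use of adjoint operators. Their compact
operators on $l_2(A)$ are the norm limits of operators which factor through
finitely generated modules; today these are often called Banach-compact.
They proved that an operator invertible modulo this ideal has a Noether
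decomposition \cite[Theorem 5]{IM}. For $A=C(X)$ they described the ideal
by a topology on the compact operators in Hilbert space, the IM-topology
\cite[Theorem 8]{IM}.

This raises the question of whether the ideal can be enlarged again without
losing the decomposition. For adjointable operators the answer is
immediate, because the Calkin algebra is then a $C^*$-algebra and has zero
radical. Without adjoints it is only a Banach algebra. For Banach spaces
the corresponding largest ideal is Kleinecke's ideal of inessential
operators \cite{Kl,LS}, which can be strictly larger than the ideal of
compact operators. Since \cite{IM}, semi-Fredholm operators without
adjoints have been studied by S.~Ivkovi\'c \cite{Iv}, and Banach-compact
operators have been characterized through the image of the unit ball by
D.~Fufaev and E.~Troitsky \cite{FT} (see also \cite{Fu}). To our knowledge
the question of maximality has not been answered.

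We answer it in Sections 2 and 3. For every bounded operator $T$ on a
module with a standard frame, over any $C^*$-algebra, we prove that
\begin{equation}\label{main}
\|T\|_e=\max_{S}r_e(ST)=\sup_{U}r_e(UT).
\end{equation}
Here $\|\cdot\|_e$ and $r_e$ are the norm and the spectral radius modulo
compact operators, $S$ runs over the adjointable contractions, and $U$ over
the unitaries. Consequently the ideal of \cite{IM} is the largest possible.
The reason is that $T$ becomes positive and adjointable modulo compact
operators, with no loss of essential norm, after multiplication by a
suitable $S$. The plan of detecting non-compactness by a gliding hump and
an auxiliary operator comes from the proof of \cite[Theorem 8]{IM}, where
the algebra is commutative.

One would like to drop the hypothesis on the module. In Section 4 we
determine exactly when this is possible: maximality holds for all Hilbert
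$A$-modules if and only if $A$ is an algebra of compact operators. In the
unital case this means $\dim A<\infty$. The closest earlier results are the
modules without frames constructed by H.~Li \cite{Li} over commutative
algebras, and by M.~Asadi and Z.~Hassanpour-Yakhdani \cite{AH} over all
algebras which are not algebras of compact operators. Our modules
necessarily have no standard frame, but the absence of a frame is not
enough for a counterexample (Remark \ref{rem1}).

In Section 5 we return to $A=C(X)$. The IM-topology is defined by means of
a basis, auxiliary invertible operators and countable intersections. We
show that a single family of seminorms describes the same compact families.

\section{The Essential Norm of an Operator over a $C^*$-algebra}

Let $A$ be a $C^*$-algebra. Let $\At$ be $A$ if $A$ is unital, and the
unitization of $A$ otherwise. We use right Hilbert modules, with inner
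products linear in the second variable, and regard them also as
$\At$-modules. An \emph{operator} is a bounded $A$-linear map. The algebra
of all operators on $E$ is denoted by $\End(E)$, and the $C^*$-algebra of
adjointable ones by $\End^*(E)$. Every operator satisfies Paschke's
inequality \cite[Theorem 2.8]{Pa}
\begin{equation}\label{pas}
\ip{Tx}{Tx}\le\|T\|^2\ip xx .
\end{equation}
For a vector $x$ and an operator $f:E\to\At$ put $\theta_{x,f}(y)=xf(y)$.
If $f=\ip z\cdot$, we write $\theta_{x,z}$.

\begin{df}
An operator $T:E\to E'$ is finitely generated if it is a finite sum of
operators $\theta_{x,f}$, that is, if it factors through some $\At^n$. It
is compact if it is a norm limit of finitely generated operators. Its
distance from the compact operators is denoted by $\|T\|_e$.
\end{df}

For unital $A$ and $E=E'=l_2(A)$ this is the definition of \cite{IM}. The
compact operators on $E$ form a closed two-sided ideal $\Ka(E)$. We write
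$T\equiv T'$ if $T-T'$ is compact. The spectrum and the spectral radius of
$T$ in $\End(E)/\Ka(E)$ are denoted by $\sigma_e(T)$ and $r_e(T)$, with
$r_e=0$ if this algebra is zero.

Let $l_2(I)$ be the orthogonal sum of copies of $\At$ indexed by a set $I$.
For a finite set $J\subset I$ let $p_J$ be the coordinate projection and
$q_J=\id-p_J$. A module \emph{has a standard frame} if and only if it is an
orthogonal summand of some $l_2(I)$ \cite{FL}. We use the notion only in
this form. Countably generated modules are orthogonal summands of $l_2(\N)$
by Kasparov's theorem \cite{Ka}.

The first lemma is the quantitative form of \cite[Theorem 2]{IM}.

\begin{lm}\label{tail}
For any operator $T:E\to l_2(I)$ we have
$\|T\|_e=\inf_J\|q_JT\|=\lim_J\|q_JT\|$.
\end{lm}
\proof The norms $\|q_JT\|$ decrease as $J$ grows, and
$\|T\|_e\le\|q_JT\|$ because $p_JT$ is finitely generated. Since
$\|q_J\theta_{x,f}\|\le\|q_Jx\|\,\|f\|\to0$, we have
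$\lim_J\|q_JT\|\le\|T-K\|$ for every finitely generated $K$. \qed

The next lemma replaces the missing adjoint. It says that near a vector at
which the norm is almost attained, a functional $\ip z{T\,\cdot}$ is almost
represented by a vector.

\begin{lm}\label{att}
Let $T:E\to E'$ be an operator and $\sigma=\|T\|$. Suppose that $\|x\|\le1$
and $\|Tx\|^2>\sigma^2-\varepsilon$. Then there is $u\in x\At$ such that
$\|u\|\le1$, $\|Tu\|=\|Tx\|$ and
$$
\|\ip{Tu}{Ty}-\sigma^2\ip uy\|\le\sigma\sqrt\varepsilon\,\|y\|
\quad\mbox{for all }y\in E.
$$
\end{lm}
\proof Put $h=\ip{Tx}{Tx}$. Choose a continuous $g:[0,\infty)\to[0,1]$ with
$g(\|h\|)=1$ and $g(t)=0$ for $t\le\sigma^2-\varepsilon$, and put
$u=xg(h)$. Then $\ip{Tu}{Tu}=hg(h)^2$ has norm $\|h\|$. By (\ref{pas}) the
form
$$\Psi(y,y')=\sigma^2\ip y{y'}-\ip{Ty}{Ty'}$$
is positive semidefinite. Moreover,
$$\Psi(u,u)\le(\sigma^2-h)g(h)^2\le\varepsilon,\qquad
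\|\Psi(y,y)\|\le\sigma^2\|y\|^2.$$
It remains to apply the Cauchy--Schwarz inequality to $\Psi(u,y)$. \qed

\begin{thm}\label{polar}
Let $E$ have a standard frame, let $T\in\End(E)$, and let $d=\|T\|_e>0$.
Then there are $S,D\in\End^*(E)$ such that
$$\|S\|\le1,\qquad D\ge0,\qquad ST\equiv D,\qquad r_e(D)=\|D\|_e=d.$$
\end{thm}
\proof First let $E=l_2(I)$, and put $\varepsilon_k=4^{-k}d^2$. We choose
pairwise disjoint finite sets $B_k\subset I$ by induction. By Lemma
\ref{tail} there is a finite set $J\supset B_1\cup\dots\cup B_{k-1}$ with
$\|q_JT\|^2<d^2+\varepsilon_k$. Since $q_JTq_J\equiv T$, we have
$\|q_JTq_J\|\ge d$. Hence there are a finite set $B_k\subset I\setminus J$
and a vector $x_k\in p_{B_k}E$ such that
$$\|x_k\|\le1,\qquad\|p_{B_k}Tx_k\|^2>d^2-\varepsilon_k.$$
The number $\sigma_k=\|p_{B_k}T\|$ satisfies
$|\sigma_k^2-d^2|<\varepsilon_k$. Apply Lemma \ref{att} to $p_{B_k}T$ and
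$x_k$ with $\varepsilon=2\varepsilon_k$. We obtain vectors $u_k$ and
$z_k=p_{B_k}Tu_k$, both in $p_{B_k}E$, for which the functional
$$f_k(y)=\ip{z_k}{Ty}-\sigma_k^2\ip{u_k}y$$
has norm at most $\sigma_k\sqrt{2\varepsilon_k}$. Also $\|z_k\|\to d$ and
$\|z_k\|\le\sigma_k\|u_k\|\le\sigma_k$, so $\|u_k\|\to1$.

Consider the block diagonal operators
$$S=\bigoplus_k\sigma_k^{-1}\theta_{u_k,z_k},\qquad
D=\bigoplus_k\sigma_k\theta_{u_k,u_k},$$
which vanish on the coordinates outside $\bigcup_kB_k$. They are
adjointable, $\|S\|\le1$ and $D\ge0$. We have
$$ST-D=\sum_k\sigma_k^{-1}\theta_{u_k,f_k}.$$
The $k$-th term has norm at most $\sqrt{2\varepsilon_k}$, so the series
converges in norm and $ST\equiv D$. By Lemma \ref{tail},
$$\|D^n\|_e=\lim_k\sigma_k^n\|u_k\|^{2n}=d^n$$
for every $n$. Thus $r_e(D)=\|D\|_e=d$.

Now let $E=Pl_2(I)$ for an orthogonal projection $P$. Extension by zero
identifies $\End(E)$ with $P\End(l_2(I))P$ and $\Ka(E)$ with
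$P\Ka(l_2(I))P$, and it preserves $\|\cdot\|_e$. Let $S',D'$ be the
operators constructed above for the extension of $T$. Then
$$D'(\id-P)\equiv S'T(\id-P)=0.$$
If an adjointable operator $X$ on $l_2(I)$ is compact, then so is
$X^*=\lim_JX^*p_J$. Hence $(\id-P)D'\equiv0$ as well, and
$D'\equiv PD'P$. The operators $S=PS'P$ and $D=PD'P$ have the required
properties. \qed

\section{Fredholm Operators and Maximality of the Ideal}

\begin{df}
An operator $F\in\End(E)$ is Fredholm if it is invertible modulo $\Ka(E)$.
An inverse modulo $\Ka(E)$ is called a parametrix. The operator is
semi-Fredholm if it is left or right invertible modulo $\Ka(E)$.
\end{df}

\begin{df}\label{noe}
An operator $F\in\End(E)$ has a Noether decomposition if it is the upper
left corner of an isomorphism $E\oplus X_1\to E\oplus X_2$, where $X_1$ and
$X_2$ are isomorphic to direct summands of some $\At^n$.
\end{df}

The following lemma is a standard algebraic argument; compare \cite{Ex} for
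the adjointable case. It gives the question of maximality a meaning for
every module.

\begin{lm}\label{atk}
An operator on a Hilbert module is Fredholm if and only if it has a Noether
decomposition.
\end{lm}
\proof If $F$ is a corner of such an isomorphism, then the corresponding
corner of the inverse is a parametrix.

Conversely, let $G$ be a parametrix of $F$. Choose a finitely generated $K$
with $\|\id-GF-K\|<1$. Then $V=GF+K$ is invertible and $V\equiv\id$.
Replacing $G$ by $V^{-1}G$, we get $GF+\beta\alpha=\id$ for some operators
$\alpha:E\to\At^n$ and $\beta:\At^n\to E$. So the column
$F_1=\binom F\alpha$ has the left inverse $G_1=(G\ \ \beta)$.

All matrix entries of the idempotent $\id-F_1G_1$ on $E\oplus\At^n$ are
compact. Therefore the identity operator of its image $X_1$ is compact, and
some finitely generated operator on $X_1$ is invertible. This makes $X_1$
isomorphic to a direct summand of some $\At^m$. Together with the inclusion
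of $X_1$, the column $F_1$ gives an isomorphism
$E\oplus X_1\to E\oplus\At^n$ with corner $F$. \qed

For $E=l_2(A)$ with $A$ unital, Lemma \ref{atk} and
\cite[Theorems 1, 3 and 5]{IM} show that Definition \ref{noe} is equivalent
to the existence of the inner and external decompositions of \cite{IM}.

We shall use an elementary fact about Banach algebras: a one-sided
invertible element which is a limit of invertible elements is invertible.
In particular,
\begin{equation}\label{bd}
\lambda\in\sigma_e(X),\ |\lambda|=r_e(X)\quad\Longrightarrow\quad
\lambda\,\id-X\mbox{ is not semi-Fredholm}.
\end{equation}

\begin{thm}\label{formula}
Let $E$ have a standard frame. Then formula (\ref{main}) holds for every
$T\in\End(E)$. If $d=\|T\|_e>0$, then there is an adjointable contraction
$S$ for which $d\,\id-ST$ is not semi-Fredholm.
\end{thm}
\proof We have $r_e(ST)\le\|T\|_e$ for every contraction $S$, so we may
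assume that $d>0$. Take $S$ and $D$ from Theorem \ref{polar}. Then
$\sigma_e(ST)=\sigma_e(D)\subset[0,\infty)$ and $r_e(ST)=d$. Hence
$d\in\sigma_e(ST)$, and (\ref{bd}) applies.

It remains to pass to unitaries. Let $0<\rho<1$ and $B=\rho S$. The
M\"obius transformation
$$U(z)=(\id-BB^*)^{-1/2}(z\,\id+B)(\id+zB^*)^{-1}(\id-B^*B)^{1/2}$$
is holomorphic near the closed unit disc, is unitary for $|z|=1$, and
satisfies $U(0)=B$ (see \cite{Ha}). By Vesentini's theorem \cite{Ve}, the
spectral radius of a holomorphic function with values in a Banach algebra
is subharmonic. Therefore
$$\sup_{|z|=1}r_e(U(z)T)\ge r_e(BT)=\rho d.$$
Now let $\rho\to1$. \qed

\begin{thm}\label{max}
Let $E$ have a standard frame and let $T\in\End(E)$. The following
conditions are equivalent:
\begin{enumerate}
\item[(i)] $T$ is compact;
\item[(ii)] $F+T$ is Fredholm for every Fredholm operator $F$;
\item[(iii)] $F+T$ is semi-Fredholm for every semi-Fredholm operator $F$;
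\item[(iv)] $zU+T$ is semi-Fredholm for every unitary $U$ and every
complex number $z\ne0$.
\end{enumerate}
Moreover, let $\Ja$ be a two-sided ideal of $\End(E)$ such that every
operator invertible modulo $\Ja$ has a Noether decomposition. Then
$\Ja\subset\Ka(E)$.
\end{thm}
\proof Clearly (i) implies (ii) and (iii), and each of these implies (iv).
If $T$ is not compact, then by Theorem \ref{formula} there is a unitary $U$
with $r_e(UT)>0$. Take $\lambda\in\sigma_e(UT)$ of maximal modulus. By
(\ref{bd}) the operator $T-\lambda U^*$ is not semi-Fredholm, so (iv)
fails.

If $T\in\Ja$, then every operator $zU+T$ with $z\neq0$ is invertible modulo
$\Ja$, and so is Fredholm by Lemma \ref{atk}. Thus $T$ satisfies (iv).
\qed

Formula (\ref{main}) also shows that $\End(E)/\Ka(E)$ has zero Jacobson
radical. Its last consequence here is the optimal form of the stability
statement \cite[Corollary 3]{IM}.

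\begin{cor}
Let $E$ have a standard frame and let $\Ka(E)\ne\End(E)$. Let $F$ be a
Fredholm operator with parametrix $G$. Then $F+T$ is Fredholm whenever
$\|T\|_e<1/\|G\|_e$. There is an adjointable $T$ with $\|T\|=1/\|G\|_e$ for
which $F+T$ is not even semi-Fredholm.
\end{cor}
\proof The first assertion follows from $F+T\equiv F(\id+GT)$. For the
second, put $d=\|G\|_e>0$ and let $S$ be given by Theorem \ref{formula} for
the operator $G$. Then
$$F-d^{-1}S\equiv d^{-1}(d\,\id-SG)F$$
is not semi-Fredholm. We have $\|d^{-1}S\|\le1/d$, and equality holds by
the first assertion. \qed

\section{Arbitrary Hilbert Modules}

An \emph{algebra of compact operators} is a $C^*$-algebra isomorphic to a
$c_0$-direct sum of algebras $\Ka(H_i)$, where the $H_i$ are Hilbert
spaces. It is equivalent to require that every maximal commutative
$C^*$-subalgebra has discrete spectrum \cite[4.7.20]{Di}. Every Hilbert
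module over such an algebra has a standard frame \cite{BG}, so Theorem
\ref{max} applies to it.

Throughout the following construction $A$ is not an algebra of compact
operators. Then it contains a subalgebra $C_0(Y)$ with $Y$ not discrete. A
relatively compact open neighbourhood of a non-isolated point of $Y$
contains infinitely many disjoint nonempty open sets. So there are
commuting positive contractions $e,a_n,b_n\in A$, $n\in\N$, with
\begin{equation}\label{slots}
\|a_n\|=1,\qquad b_na_n=a_n,\qquad eb_n=b_n,\qquad
b_nb_j=0\quad(n\ne j).
\end{equation}
Let $L=\bigoplus_n\overline{a_nA}$, and let $y_n\in L$ be the element
$a_n^{1/2}$ of the $n$-th summand. The vectors $y_n$ generate $L$. Put
$$T=\bigoplus_n\theta_{y_n,y_n},\qquad T(l_n)=(a_nl_n).$$
We shall embed $L$ into a module $M$ in such a way that $T:L\to M$ is not
compact, while $ST$ is compact for every operator $S:M\to L$.

Choose states $\varphi_n$ of $A$ with $\varphi_n(a_n)=1$, and a free
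ultrafilter $\Ua$ on $\N$. For a Hilbert $A$-module $M\supset L$ put
$$\nu(m)=\lim_{\Ua}\varphi_n\bigl(\ip{y_n}m\ip m{y_n}\bigr)^{1/2},
\qquad m\in M.$$
This is a seminorm with $\nu(m)\le\|m\|$ and $\nu(ma)\le\|a\|\nu(m)$. Hence
its kernel is a closed submodule.

\begin{df}
The module $M\supset L$ is thin if $\nu=0$ on $M$. A sequence $(x_k)$ in
$M$ is admissible if $\inf_k\|x_k\|>0$ and $x_k=m_kb_{j_k}$ for some
$m_k\in M$ and $j_1<j_2<\cdots$. It is summable in $M$ if the series
$\sum_k\ip{x_k}m$ converges in norm for every $m\in M$.
\end{df}

The module $L$ is thin, because $\|\ip{y_n}l\|\to0$ for $l\in L$. If
elements $c_k$ lie in $b_{j_k}A$ with distinct $j_k$, then by (\ref{slots})
\begin{equation}\label{orth}
\Bigl(\sum_{k\in K}c_k\Bigr)^*\Bigl(\sum_{k\in K}c_k\Bigr)
=\sum_{k\in K}c_k^*c_k
\end{equation}
for every finite set $K$.

\begin{lm}\label{step}
Let $M$ be thin and let $(x_k)$ be an admissible sequence summable in $M$.
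Then there is a thin module $M'\supset M$ in which $(x_k)$ is not summable.
\end{lm}
\proof By (\ref{orth}) the series
$$f_K(m)=\sum_{k\in K}\ip{x_k}m$$
converges for every $K\subset\N$, and $\|f_K(m)\|\le\|f_{\N}(m)\|$. By the
Banach--Steinhaus theorem there is $C>0$ with $\|f_K\|\le C$ for all $K$.
Again by (\ref{orth}), the function
$$\mu(K)=\lim_{\Ua}\varphi_n\bigl(f_K(y_n)^*f_K(y_n)\bigr)$$
is a bounded finitely additive measure on $\N$. It vanishes on finite sets,
since $\mu(\{k\})=\nu(x_k)^2=0$. In an uncountable family of infinite
subsets of $\N$ with pairwise finite intersections, only countably many
members can therefore have positive measure. So we can fix an infinite set
$K$ with $\mu(K)=0$. Put $f=f_K$ and note that $ef(m)=f(m)$.

On the algebraic direct sum $M\oplus w\At$, where $w$ is a new symbol,
define the $A$-valued form
$$\ip{m+wa}{m'+wa'}=\ip m{m'}+f(m)^*a'+a^*f(m')+C^2a^*e^2a'.$$
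It is positive semidefinite, because (\ref{pas}) gives
$$\ip{m+wa}{m+wa}\ge
\bigl(C^{-1}f(m)+Cea\bigr)^*\bigl(C^{-1}f(m)+Cea\bigr).$$
Its separated completion $M'$ is a Hilbert $A$-module which contains $M$,
and $\ip wm=f(m)$ for $m\in M$. We have $\nu(w)^2=\mu(K)=0$, so $M'$ is
thin. Finally, for $k\in K$ formula (\ref{orth}) gives
$$\|\ip{x_k}w\|=\|f(x_k)\|\ge\|\ip{x_k}{x_k}\|=\|x_k\|^2.$$
Thus the terms of the series $\sum_k\ip{x_k}w$ do not tend to zero. \qed

\begin{lm}\label{closure}
There is a thin module $M\supset L$ in which no admissible sequence is
summable.
\end{lm}
\proof The completed union of a chain of thin modules is thin. A sequence
which is not summable in a module remains so in every larger module.

Given a thin module $N$, well-order the set of its admissible sequences.
Go through them by transfinite induction, applying Lemma \ref{step}
whenever the sequence is summable in the module constructed so far, and
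taking completed unions at limit stages. The result is a thin module
$N^+\supset N$ in which no admissible sequence of $N$ is summable.

Put $M^{(0)}=L$ and $M^{(\xi+1)}=(M^{(\xi)})^+$ for countable ordinals
$\xi$, again with completed unions at limit stages. Let
$M=\bigcup_{\xi<\omega_1}M^{(\xi)}$. Every countable subset of $M$ lies in
some $M^{(\xi)}$. Hence $M$ is complete, and every admissible sequence of
$M$ is an admissible sequence of some $M^{(\xi)}$. \qed

\begin{lm}\label{kill}
For the module $M$ of Lemma \ref{closure}, the operator $T:L\to M$ is not
compact, and $ST\in\Ka(L)$ for every operator $S:M\to L$.
\end{lm}
\proof We have $\varphi_n(\ip{y_n}{Ty_n})=\varphi_n(a_n^2)=1$. On the other
hand, for $m\in M$ and an operator $f:L\to\At$,
$$\lim_{\Ua}|\varphi_n(\ip{y_n}{\theta_{m,f}y_n})|\le\nu(m)\|f\|=0.$$
So $\|T-K\|\ge1$ for every finitely generated $K:L\to M$.

Suppose now that $ST$ is not compact. We shall find an admissible sequence
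summable in $M$. Regard $L$ as an orthogonal summand of $l_2(\N)$. Then
$ST$ is not compact as an operator into $l_2(\N)$; let $\delta>0$ be its
essential norm. Write $q_N$ for $q_{\{1,\dots,N\}}$.

Let $I_n$ be the closed two-sided ideal of $A$ generated by the $a_j$ with
$j>n$, and let $M_n=\overline{MI_n}$. The contraction
$T_n=\bigoplus_{j>n}\theta_{y_j,y_j}$ maps $L$ into $M_n$, and
$T_n\equiv T$. Therefore
$$\|q_NS|_{M_n}\|\ge\|q_NST_n\|\ge\delta.$$
The left side decreases in both $N$ and $n$. Let $d\ge\delta$ be its
infimum, and put $\varepsilon_k=4^{-k}d^2$.

We construct finite sets $B_k\subset\N$, indices $j_k$ and vectors $x_k$ by
induction. Choose $N_k\ge\max B_{k-1}$ and $n_k\ge j_{k-1}$ (with no
restriction for $k=1$) such that
$\|q_{N_k}S|_{M_{n_k}}\|^2<d^2+\varepsilon_k$. There are a finite set
$B_k\subset(N_k,\infty)$ and a vector $x\in M_{n_k}$ with $\|x\|\le1$ and
$\|p_{B_k}Sx\|^2>d^2-\varepsilon_k$. The number
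$\sigma_k=\|p_{B_k}S|_{M_{n_k}}\|$ satisfies
$|\sigma_k^2-d^2|<\varepsilon_k$. Lemma \ref{att} gives $u_k\in M_{n_k}$
and $z_k=p_{B_k}Su_k$ such that $\|z_k\|\le\sigma_k$,
$$\|u_k\|^2\ge\frac{d^2-\varepsilon_k}{d^2+\varepsilon_k}>\frac14,$$
and
\begin{equation}\label{rep}
\|\ip{z_k}{Sm}-\sigma_k^2\ip{u_k}m\|\le\sigma_k\sqrt{2\varepsilon_k}\,\|m\|
\end{equation}
for $m\in M_{n_k}$. For arbitrary $m\in M$ both inner products in
(\ref{rep}) belong to $I_{n_k}$. Multiplying $m$ by an approximate unit of
this ideal, we see that (\ref{rep}) holds for all $m\in M$.

Take an irreducible representation $\pi$ of $A$ and a unit vector $\xi$
with
$$(\xi,\pi(\ip{u_k}{u_k})\xi)>1/4.$$
Since $\pi(I_{n_k})\ne0$, there is $j_k>n_k$ with $\pi(a_{j_k})\ne0$. A
unit vector $\eta$ in the range of $\pi(a_{j_k})$ is fixed by
$\pi(b_{j_k})$. By Kadison's transitivity theorem \cite[\S2.8]{Di} there is
a unitary $v_k\in\At$ with $\pi(v_k)\eta=\xi$. Put
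$x_k=u_kv_kb_{j_k}$. Then $\|x_k\|>1/2$, so the sequence $(x_k)$ is
admissible.

Let $m\in M$. By (\ref{rep}) the element $\ip{x_k}m$ differs from
$$c_k=\sigma_k^{-2}b_{j_k}v_k^*\ip{z_k}{Sm}$$
by at most $\sigma_k^{-1}\sqrt{2\varepsilon_k}\,\|m\|$, and these errors
are summable. Furthermore,
$$c_k^*c_k\le\sigma_k^{-2}\ip{p_{B_k}Sm}{p_{B_k}Sm},\qquad
\sigma_k^{-2}\le2d^{-2}.$$
The sets $B_k$ are disjoint, so (\ref{orth}) gives
$$\Bigl\|\sum_{k=r}^sc_k\Bigr\|^2\le2d^{-2}\|q_{N_r}Sm\|^2\longrightarrow0
\qquad(r\to\infty).$$
Hence $(x_k)$ is summable in $M$, contrary to Lemma \ref{closure}. \qed

\begin{thm}\label{class}
For a $C^*$-algebra $A$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $A$ is an algebra of compact operators;
\item[(ii)] for every Hilbert $A$-module $E$, an operator which takes every
Fredholm operator to a Fredholm operator under addition is compact;
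\item[(iii)] for every Hilbert $A$-module $E$, the ideal $\Ka(E)$ contains
every two-sided ideal $\Ja$ such that invertibility modulo $\Ja$ implies
the existence of a Noether decomposition.
\end{enumerate}
If these conditions fail, then there are a module $E$ and a two-sided ideal
$\Ja\supsetneq\Ka(E)$ with $\Ja^2\subset\Ka(E)$.
\end{thm}
\proof Condition (i) implies (ii) and (iii) by \cite{BG} and Theorem
\ref{max}. If (i) fails, put $E=L\oplus M$ and $\widehat T(l,m)=(0,Tl)$. By
Lemma \ref{kill} the operator $\widehat T$ is not compact. For
$X\in\End(E)$ with corner $S:M\to L$, the only possibly nonzero corner of
$\widehat TX\widehat T$ is $TST$, which is compact. So the ideal $\Ja$
generated by $\Ka(E)$ and $\widehat T$ satisfies $\Ja^2\subset\Ka(E)$.

If $GF=\id-X$ and $FG=\id-X'$ with $X,X'\in\Ja$, then
$$(\id+X)GF\equiv\id,\qquad FG(\id+X')\equiv\id.$$
Thus every operator invertible modulo $\Ja$ is Fredholm, and (iii) fails by
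Lemma \ref{atk}. In particular $F+\widehat T$ is Fredholm for every
Fredholm $F$, so (ii) fails as well. \qed

\begin{rem}\label{rem1}
By Theorem \ref{max} the module $E$ above has no standard frame. The
existence of such modules is already known \cite{Li,AH}, but it does not
imply Theorem \ref{class}. For example, the ideal $E=C_0[0,\omega_1)$ of
$C[0,\omega_1]$ has no standard frame (see \cite{Fu2}). Nevertheless
$\End(E)=C[0,\omega_1]$ and $\Ka(E)=C_0[0,\omega_1)$, so maximality holds
for it. We do not give an intrinsic description of all the modules for
which maximality holds.
\end{rem}

\section{Compact Operators over Commutative $C^*$-algebras}

Let $A=C(X)$, where $X$ is a compact Hausdorff space. Let $H$ be a Hilbert
space with orthonormal basis $e_1,e_2,\dots$. Denote by $P_N$ the
projection onto the span of $e_1,\dots,e_N$, and put $Q_N=\id-P_N$.
Operators on $l_2(A)$ are the same as strongly continuous maps
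$f:X\to\Ba(H)$, with the supremum norm \cite{Fr}. By Lemma \ref{tail} such
a map is a compact operator on $l_2(A)$ if and only if
\begin{equation}\label{unif}
\lim_{N\to\infty}\ \sup_{t\in X}\|Q_Nf(t)\|=0.
\end{equation}
In the terminology of \cite{AP}, this says that the set $f(X)$ is
collectively compact. In particular, $f$ then takes its values in $\Ka(H)$.

\begin{df}
The topology $\tau$ on $\Ka(H)$ is defined by the seminorms
$$p_{\xi,\eta}(K)=\sup_n|(\eta_n,K\xi_n)|,$$
where $\xi=(\xi_n)$ is any sequence in the unit ball of $H$ and
$\eta=(\eta_n)$ is any orthonormal sequence.
\end{df}

This topology is Hausdorff, locally convex, independent of the basis, and
invariant under left and right multiplication by unitaries. For compact $K$
we have $\|K^*\eta_n\|\to0$. Hence $\tau$ is the weakest topology in which
all the linear maps
$$\Phi_{\xi,\eta}:\Ka(H)\to c_0,\qquad
\Phi_{\xi,\eta}(K)=\bigl((\eta_n,K\xi_n)\bigr)_n,$$
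are continuous.

\begin{thm}\label{top}
A map $f:X\to\Ka(H)$ defines a compact operator on $l_2(C(X))$ if and only
if it is continuous in the topology $\tau$.
\end{thm}
\proof Let $f$ define a compact operator. The coordinates of
$\Phi_{\xi,\eta}(P_Nf(t))$ are continuous in $t$, and the $n$-th one is
bounded by $\|P_N\eta_n\|\,\|f\|$, which tends to zero. So
$\Phi_{\xi,\eta}\circ P_Nf$ is a continuous map into $c_0$. By
(\ref{unif}) the map $\Phi_{\xi,\eta}\circ f$ is the uniform limit of these
maps, and is continuous too.

Conversely, let $f$ be $\tau$-continuous. Taking $\xi_n=0$ for $n>1$, we
see that $f$ is weakly continuous. Therefore it is bounded, by the uniform
boundedness principle, and every map $P_Nf$ is strongly continuous.

Suppose that (\ref{unif}) fails. Then there are $c>0$, integers
$N_1<N_2<\cdots$, points $t_n\in X$ and unit vectors $\xi_n$ such that the
vectors
$$(P_{N_{n+1}}-P_{N_n})f(t_n)\xi_n$$
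have norm greater than $c$. Normalizing them, we get an orthonormal
sequence $(\eta_n)$ with $(\eta_n,f(t_n)\xi_n)>c$. But the set
$\Phi_{\xi,\eta}(f(X))$ is compact in $c_0$, so the coordinates of its
elements tend to zero uniformly. This contradiction proves (\ref{unif}).
Hence $f$ is the uniform limit of the maps $P_Nf$, is strongly continuous,
and defines a compact operator. \qed

Together with \cite[Theorem 8]{IM}, this shows that $\tau$ and the
IM-topology have the same continuous maps from compact Hausdorff spaces.
The last theorem shows that no metric can take the place of these
seminorms.

\begin{thm}
Let $X=\{0\}\cup\{1/n:n\in\N\}$. Suppose that a topology on $\Ka(H)$ has as
its continuous maps $X\to\Ka(H)$ exactly the compact operators on
$l_2(C(X))$. Then the point $0$ has no countable base of neighbourhoods in
this topology.
\end{thm}
\proof Suppose that $V_1\supset V_2\supset\cdots$ is such a base. For fixed
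$m$, the map given by $f(1/n)=\theta_{e_m,e_n}$ and $f(0)=0$ is strongly
continuous and satisfies (\ref{unif}). So it is continuous in the given
topology, and $\theta_{e_m,e_{n_m}}\in V_m$ for some $n_m$. The map given
by $g(1/m)=\theta_{e_m,e_{n_m}}$ and $g(0)=0$ is then continuous as well.
However, $\sup_t\|Q_Ng(t)\|=1$ for all $N$, which contradicts
(\ref{unif}). \qed

\end{document}
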